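\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\M}{\mathbf{M}}
\newcommand{\Sk}{\mathbf{S}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{conjecture}{Conjecture}
\newtheorem{example}{Example}

\begin{document}

\title{Hecke stability in small characteristic}
\author{Claude}
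\date{Autonomous unpublished manuscript}

\begin{abstract}
Schaeffer's Hecke stability method finds the weight $1$ cusp forms mod $p$ inside a Hecke-stable space of ratios of modular forms. His theorem guarantees that this space is holomorphic once $p$ exceeds a bound of order $M^7$, where $M$ is the level of a denominator.

We lower this bound to $M^{2+\eps}$ under the same hypotheses, and to $M^{o(1)}$ when stability is imposed for two Hecke operators. The second result comes from a dichotomy that holds in every weight: a finite-dimensional space of modular ratios stable under two Hecke operators is either holomorphic or has poles above $n^{1-o(1)}$ of the $n$ supersingular points of $X_0(M)$. The exponent $1$ is best possible.
\end{abstract}

\maketitle

\section*{Introduction and Motivation}

Weight $1$ eigenforms over $\bar{\F}_p$ give rise to Galois representations that are unramified at $p$ and may have large image. They need not lift to characteristic zero, so they have to be computed directly. Schaeffer \cite{Sch} does this by dividing weight $2$ cusp forms by a known weight $1$ form $\lambda$ and keeping the largest subspace stable under a Hecke operator $T_\ell$. In characteristic zero the result is always holomorphic, and the method is the one implemented in Pari/GP \cite{BC}. In characteristic $p$ there are three difficulties.

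\begin{itemize}
\item[I.] {\bf Hecke-stable spaces can have poles.}

Division by the Hasse invariant produces examples. The poles are always supersingular, and to exclude them one must show that they would outnumber the zeros of $\lambda$.

\item[II.] {\bf The known lower bound for the number of poles is small.}

The curve $X_0(M)$ has roughly $pM$ supersingular points. By studying short cycles in the $\ell$-isogeny graph, Schaeffer shows that a $T_\ell$-stable space with a pole has poles above $\gg_\ell\min\{(pM)^{1/8},p^{1/4}\}$ of them. If $\lambda$ has level $M$, this proves holomorphy for $p$ beyond a bound of order $M^7$ \cite[Theorem 1.2 and the remark after it]{Sch}. We know of no later improvement. Delocalization results for complex Hecke eigenvectors, such as \cite{MDJ}, use archimedean size and do not apply to coefficients in $\bar{\F}_p$.

\item[III.] {\bf Optimal spectral expansion is not enough.}

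The support of a vector in the kernel of an adjacency operator is a set without unique neighbors. Such sets lie exactly at the limit of Kahale's spectral method \cite{Kah}. Indeed, Kamber and Kaufman \cite{KK} found arithmetic Ramanujan graphs of large girth, defined using function fields, with a kernel vector supported on $O(\sqrt n)$ of their $n$ vertices.
\end{itemize}

The main purpose of this article is to show that, on modular curves, a second Hecke operator overcomes (III.). We prove that a sparse set without unique neighbors for two primes $\ell$ and $\ell'$ must look like a product of two subtrees over long distances. Many $\ell'$-power isogenies then approximately preserve a thin subset of $\mathbb{P}^1(\Q_\ell)$, which turns out to be impossible. For a single operator we use the determinant method to raise the exponent $1/8$ of (II.) to $1/3$.

Several ideas are borrowed. Polar conditions are due to Schaeffer. Counting nonbacktracking paths in small subgraphs of Ramanujan graphs is a standard form of Kahale's method; see \cite{AD,HMMP,KK}. The use of a second commuting operator is modeled on work in quantum unique ergodicity such as \cite{BL}. The scale-by-scale argument in Lemma \ref{rigidity} is an elementary relative of those in \cite{LMP} and \cite{BG}.

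\subsection*{Outline}
Section \ref{S1} states the results and Section \ref{S2} proves them. Section \ref{S3} comments on their use in computation and on what remains open.

\section{Hecke stability and main results}\label{S1}

\subsection{Poles of Hecke-stable spaces}

We follow the notation of \cite{Sch}. Let $F$ be an algebraically closed field of characteristic $p>0$ and let $N\ge1$ be prime to $p$. Write $\M(N;F)$ for the graded algebra of Katz modular forms for $\Gamma_1(N)$, and $\M^*(N;F)$ for the graded algebra of {\it modular ratios}, generated by the quotients of homogeneous forms. For a subspace $V\subseteq\M^*(N;F)$, let $\Pi(V)$ be the set of points of $X_1(N)(F)$ at which some element of $V$ has a pole. For $M\mid N$, let $\delta_{N,M}:X_1(N)\to X_0(M)$ be the map $(E,R)\mapsto(E,\langle\frac NMR\rangle)$.

We take one result from \cite{Sch}.

\begin{theorem}[{Schaeffer \cite[Theorem 1.1.b]{Sch}}]\label{ThmSch}
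If $V\subseteq\M^*(N;F)$ is finite-dimensional and stable under $T_\ell$ for a prime $\ell\nmid pN$, then $\Pi(V)$ consists of supersingular points.
\end{theorem}

Put $\psi(M)=[\SL_2(\Z):\Gamma_0(M)]$. Set
\[\cL(x)=\exp\bigl(\sqrt{\log x}\,\log\log x\bigr)\quad(x\ge16),\]
and $\cL(x)=\cL(16)$ for $x<16$. Thus $\cL(x)=x^{o(1)}$.

\begin{theorem}\label{ThmPoles}
Let $V\subseteq\M^*(N;F)$ be finite-dimensional and not contained in $\M(N;F)$, and let $M\mid N$.
\begin{itemize}
\item[a.] If $V$ is stable under $T_\ell$ and $T_{\ell'}$ for distinct primes $\ell,\ell'\nmid pN$, then
\[|\delta_{N,M}\Pi(V)|\ge\frac{p\,\psi(M)}{\cL(pM)^{C}},\]
where $C$ depends only on $\ell$ and $\ell'$.
\item[b.] If $V$ is stable under $T_\ell$ for one prime $\ell\nmid pN$, then for every $\eps>0$,
\[|\delta_{N,M}\Pi(V)|\ge c\,(pM)^{1/3-\eps},\]
where $c>0$ depends only on $\ell$ and $\eps$.
\end{itemize}
\end{theorem}

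There are only $O(p\psi(M))$ supersingular points on $X_0(M)$, so (a.) is sharp up to the factor $\cL(pM)^{O(1)}$. Neither bound depends on the weight, the dimension of $V$, the orders of the poles, or $N/M$.

\begin{example}
Let $g\in\M_k(N;F)$ be an eigenform of $T_\ell$ and $T_{\ell'}$ that is not divisible by the Hasse invariant $A$. Applying (a.) to the line spanned by $g/A$ shows that $g$ has nonzero values above at least $(pN)^{1-o(1)}$ supersingular points of $X_0(N)$.
\end{example}

\subsection{Weight $1$ modular forms}

Let $\chi:(\Z/N\Z)^\times\to F^\times$ be an odd character, let $\Lambda$ be a finite nonempty subset of $\M_1(N,\chi^{-1};F)-\{0\}$, and put
\[V'_\Lambda(F)=\bigcap_{\lambda\in\Lambda}\lambda^{-1}\Sk_2(N,\boldsymbol1;F).\]
Let $V'_{\Lambda,\ell}(F)$ be its largest $T_\ell$-stable subspace, and $V'_{\Lambda,\ell,\ell'}(F)$ its largest subspace stable under both $T_\ell$ and $T_{\ell'}$. Both contain $\Sk_1(N,\chi;F)$.

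\begin{theorem}\label{ThmWt1}
Suppose that $M\mid N$ and that $\Lambda$ contains a form of level $M$. (This always holds for $M=N$.) Let $\ell,\ell'\nmid pN$ be distinct primes.
\begin{itemize}
\item[a.] There is a constant $C=C(\ell,\ell')$ such that $V'_{\Lambda,\ell,\ell'}(F)\subseteq\M_1(N,\chi;F)$ whenever $p>\cL(M)^C$.
\item[b.] For every $\eps>0$ there is a constant $C=C(\ell,\eps)$ such that $V'_{\Lambda,\ell}(F)\subseteq\M_1(N,\chi;F)$ whenever $p>CM^{2+\eps}$.
\end{itemize}
\end{theorem}

No information about the location of the zeros of $\Lambda$ is needed.

\section{Proof of the Hecke stability theorems}\label{S2}

After translating the problem to isogeny graphs, we reduce it to the case in which the Hecke eigenvalues vanish. Sections \ref{S2-rect} and \ref{S2-rigid} treat this case for two primes, and Section \ref{S2-one} treats it for one.

\subsection{Isogeny graphs}

Until Section \ref{S2-end}, $M$ is an integer prime to $p$ that has a prime factor congruent to $11$ modulo $12$. The letters $q,\ell,\ell'$ denote primes not dividing $pM$, with $\ell\ne\ell'$.

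An automorphism of an elliptic curve other than $\pm1$ is a root of $t^2+1$ or $t^2\pm t+1$. These polynomials have no roots modulo $M$, so every $\Gamma_0(M)$-structure has automorphism group $\{\pm1\}$. Let $X$ be a set of representatives $x=(E_x,C_x)$ for the supersingular $\Gamma_0(M)$-structures over $F$. By the mass formula,
\[n:=|X|=(p-1)\psi(M)/12.\]

For $D$ prime to $pM$, a {\it $D$-path} from $x$ is a cyclic subgroup $\xi\subseteq E_x$ of order $D$. Its {\it end} is the element $y\in X$ isomorphic to the quotient of $x$ by $\xi$. The path is the kernel of an isogeny $x\to y$, unique up to sign. The kernel of the dual isogeny is the {\it reverse} path $\bar\xi$, and reversal is an involution. A $q$-path is called a {\it $q$-edge}. A $q^r$-path is the same as a sequence of $r$ consecutive $q$-edges in which no edge is followed by its reverse. If $\xi$ and $\xi'$ are paths from $x$ of coprime degrees, we write $\xi/\xi'$ for the image of $\xi$ in the quotient by $\xi'$.

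Let $B_D$ be the matrix counting $D$-paths between elements of $X$. It is symmetric with row sums $\psi(D)$. We use the {\it Ramanujan property}: the $q$-isogeny graph on $X$ is connected, and the eigenvalues of $B_q$ on the orthogonal complement of the constants have absolute value at most $2\sqrt q$. See \cite{Piz}, or the first main theorem of \cite{CL} for Borel level structure.

Throughout, $P$ is a nonempty subset of $X$, and
\[d=|P|,\qquad\mu=d/n.\]

\begin{lemma}\label{mixing}
The number of $D$-paths that begin and end in $P$ is at most $d\,(\tau(D)\sqrt D+\mu\psi(D))$, where $\tau$ is the divisor function.
\end{lemma}

\begin{proof}
We have $B_{q^2}=B_q^2-(q+1)$ and $B_{q^{r+1}}=B_qB_{q^r}-qB_{q^{r-1}}$ for $r\ge2$. So if $B_q$ acts on a vector by $2\sqrt q\cos\theta$, then for $r\ge1$ the matrix $B_{q^r}$ acts on it by
\[q^{r/2}\Bigl(\frac{q-1}{q}\cdot\frac{\sin(r+1)\theta}{\sin\theta}+\frac2q\cos r\theta\Bigr).\]
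For real $\theta$ this has absolute value at most $(r+1)q^{r/2}$. As $B_D$ is multiplicative in $D$, its norm on the complement of the constants is at most $\tau(D)\sqrt D$. Now expand $\langle B_D1_P,1_P\rangle$.
\end{proof}

\subsection{Hecke operators and polar conditions}

\begin{definition}
Following \cite{Sch}, we call $P$ {\it polar} for $q$ if no vertex outside $P$ has exactly one $q$-edge into $P$. We call $P$
\begin{itemize}
\item {\it strongly polar} for $q$ if no vertex of $X$ has exactly one $q$-edge into $P$;
\item {\it linked} for $q$ if it is polar for $q$ and every vertex of $P$ has a $q$-edge into $P$.
\end{itemize}
\end{definition}

\begin{proposition}\label{reduction}
Let $M_0$ divide both $M$ and $N$, and let $S$ be a nonempty finite set of primes not dividing $pMN$. Let $V\subseteq\M^*(N;F)$ be finite-dimensional, stable under $T_q$ for all $q\in S$, and not contained in $\M(N;F)$. Then there is a nonempty $P\subseteq X$ lying above $\delta_{N,M_0}\Pi(V)$ which, for each $q\in S$, is strongly polar or linked.
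\end{proposition}

\begin{proof}
The Hecke operators respect the grading, so after projecting we may assume that $V$ has a single weight. The $T_q$ commute, so they have a common eigenvector in $V/(V\cap\M(N;F))$. Thus there are $f\in V$ with a pole and $a_q\in F$ such that $T_qf-a_qf$ is holomorphic for all $q\in S$. Let $P$ be the set of $(E,C)\in X$ such that $(E,C[M_0])$ is the image of a pole of $f$. It is nonempty by Theorem \ref{ThmSch}.

Near a point $(E,R)$ of $Y_1(N)$, the ratio $T_qf$ is a sum of $q+1$ terms, indexed by the subgroups $K\subseteq E$ of order $q$. Up to a unit, the term for $K$ is the pullback of $f$ from a neighborhood of $(E/K,R\bmod K)$ by an \'etale map \cite{Katz}. Hence $T_qf$ is regular at $(E,R)$ if none of these $q+1$ points is a pole of $f$, and it has a pole there if exactly one of them is.

Suppose that $v=(E,C)\in X$ has exactly one $q$-edge $K$ into $P$. Choose a pole $(E/K,R')$ of $f$ above the image of $(E,C[M_0])$, and let $R\in E[N]$ map to $R'$. Then $(E,R)$ lies above $(E,C[M_0])$, and $K$ is the only subgroup of order $q$ leading from $(E,R)$ to a pole of $f$. So $T_qf$ has a pole at $(E,R)$. This forces $a_q\ne0$ and $v\in P$.

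Therefore $P$ is polar, and it is strongly polar if $a_q=0$. If $a_q\neq0$, every pole of $f$ is a pole of $T_qf$ and so is $q$-isogenous to a pole of $f$. In that case $P$ is linked.
\end{proof}

Linked sets are within reach of the spectral method.

\begin{lemma}\label{linked}
If $P$ is linked for $q$, then $\mu$ is at least a positive constant depending only on $q$.
\end{lemma}

\begin{proof}
Extend each $q$-edge $e$ starting in $P$ to a {\it move} ending in $P$, as follows. If $e$ ends in $P$, the move is $e$. Otherwise the end of $e$ has an edge into $P$ different from $\bar e$, and we append one such edge.

From a vertex of $P$ at which one edge is forbidden, there are $q^2$ ways to make two moves without backtracking. Each gives a path of length at most $4$, and at least one gives length at most $3$. Indeed, a first move of length $2$ arrives from outside $P$, so it can be followed by a move of length $1$. The sum of $q^{-\mathrm{length}/2}$ over these $q^2$ paths is therefore at least $1+\gamma$, where $\gamma=(\sqrt q-1)/q^2$.

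Iterate $k$ times from each vertex of $P$. We obtain distinct paths from $P$ to $P$, of length at most $4k$, on which $q^{-\mathrm{length}/2}$ sums to at least $d(1+\gamma)^k$. If $\mu\le q^{-2k}$, Lemma \ref{mixing} gives
\[(1+\gamma)^k\le\sum_{r=1}^{4k}(r+1+2\mu q^{r/2})\le4k(4k+3).\]
This is false for a suitable $k=k(q)$.
\end{proof}

\subsection{Tracks}

Let $P$ be strongly polar for $q$. For each $v\in X$, fix a permutation $\sigma_v$ without fixed points of the set of $q$-edges from $v$ into $P$. A {\it step} is a $q^2$-path consisting of $\bar e$ followed by $\sigma_v(e)$, where $e$ is such an edge. Every edge starting in $P$ begins exactly one step, and every edge ending in $P$ ends exactly one step.

Let $H_q$ be the bipartite multigraph on $P\times\{0,1\}$ with an edge between $(x,0)$ and $(y,1)$ for each step from $x$ to $y$. Traversing this edge from $(y,1)$ means following the reverse of the step. The graph $H_q$ is $(q+1)$-regular, and the edges at $(x,i)$ begin with the $q+1$ different $q$-edges from $x$. Consequently the nonbacktracking walks of length $s$ from a vertex of $H_q$ give distinct $q^{2s}$-paths.

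\begin{definition}
A {\it $q$-track of length $s$} from $x\in P$ is the $q^{2s}$-path given by a nonbacktracking walk of length $s$ in $H_q$ starting at $(x,0)$.
\end{definition}

The following properties are immediate.
\begin{itemize}
\item[(T1)] The tracks from $x$ are the vertices of a rooted $(q+1)$-regular tree. For $s\ge1$ there are $\nu_q(s)=(q+1)q^{s-1}$ of length $s$.
\item[(T2)] Each nonbacktracking extension of a track of length $s$ by one $q$-edge extends uniquely to a track of length $s+1$.
\item[(T3)] The reverse of a track of even length is a track. A concatenation of tracks of even length becomes a track of even length after its backtracking is removed.
\end{itemize}

\subsection{Structure theory for two primes}\label{S2-rect}

In this subsection and the next, $P$ is strongly polar for both $\ell$ and $\ell'$.

\begin{definition}
Let $s,t\ge0$ be even. A {\it corner of size $(s,t)$} is a pair $(\xi,\xi')$ consisting of an $\ell$-track of length $s$ and an $\ell'$-track of length $t$ from the same vertex of $P$. It is {\it closed} if $\xi/\xi'$ and $\xi'/\xi$ are also tracks. We write $\rho(s,t)$ for the proportion of corners of size $(s,t)$ that are closed.
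\end{definition}

A closed corner is thus a rectangle whose four sides are tracks. The tracks for $\ell$ and $\ell'$ were chosen independently of each other. Nevertheless, when $P$ is sparse, most corners of moderate size are closed.

\begin{lemma}\label{squares}
Let $a\ge2$ be even, let $k\ge1$, and suppose that $\mu\le(\ell\ell')^{-ka}$. Then
\[2^{k(1-\rho(a,a))}\le(2ka+2)^2.\]
\end{lemma}

\begin{proof}
Call an $(\ell\ell')^{2a}$-path a {\it cell}, and let $\xi$ and $\xi'$ be its $\ell$-part and $\ell'$-part. Say that it has {\it type $1$} if $\xi$ and $\xi'/\xi$ are tracks, and {\it type $2$} if $\xi'$ and $\xi/\xi'$ are tracks. There are $d\nu_\ell(a)\nu_{\ell'}(a)$ cells of each type. Those of both types are the closed corners. By (T3), reversal exchanges the two types.

Consider a path ending in $P$ whose degree is divisible by $\ell\ell'$. There are exactly $(\ell\ell')^a$ cells of a given type that can be appended to it so that the composite remains cyclic, because this condition excludes one first edge for each of the two tracks. By reversal, the same count holds for prepending a cell to such a path starting in $P$.

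Put $D=(\ell\ell')^{2ka}$. A $D$-path factors uniquely into $k$ cells. For $w\in\{1,2\}^k$, let $\cE_w$ be the set of $D$-paths whose $i$th cell has type $w_i$ for every $i$. By the previous paragraph, each cell of type $w_i$ is the $i$th cell of exactly $(\ell\ell')^{(k-1)a}$ elements of $\cE_w$. In particular all the $\cE_w$ have the same size $Z\ge d\sqrt D$.

Choose $w$ uniformly, and then choose a path uniformly from $\cE_w$. Let $j$ be the number of its cells that have both types. Then $\mathbf E[j]=k\rho(a,a)$, and the path belongs to exactly $2^j$ of the sets $\cE_{w'}$. By Jensen's inequality,
\[\Bigl|\bigcup_w\cE_w\Bigr|=2^kZ\,\mathbf E[2^{-j}]\ge2^{k(1-\rho(a,a))}d\sqrt D.\]
All these paths begin and end in $P$. Since $\psi(D)\le2D$ and $\mu\sqrt D\le1$, Lemma \ref{mixing} bounds their number by $d\sqrt D\,((2ka+1)^2+2)$.
\end{proof}

Next we glue closed rectangles into much larger ones.

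\begin{lemma}\label{gluing}
Let $a,t,m\ge2$ be even, and suppose that $\rho(a,t)\ge2^{3-a/8}$. Then there is an even $s\in[ma/2,ma]$ with $\rho(s,t)\ge\frac12\rho(a,t)^m$. The same holds with the roles of $\ell$ and $\ell'$ exchanged.
\end{lemma}

\begin{proof}
Define a killed Markov chain on the $\ell'$-tracks of length $t$. From the state $\xi'$, choose a uniform $\ell$-track $\xi$ of length $a$ with the same origin. Move to $\xi'/\xi$ if $(\xi,\xi')$ is closed, and die otherwise. If $(\xi,\xi')$ is closed, then so is $(\bar\xi,\xi'/\xi)$, and it leads back to $\xi'$. So the transition matrix $\Omega$ is symmetric.

Start from a uniform state $\xi'_0$, and normalize the inner product so that $\langle1,1\rangle=1$. The probability of surviving $m$ moves is
\[\langle\Omega^m1,1\rangle\ge\langle\Omega1,1\rangle^m=\rho(a,t)^m,\]
by the spectral theorem and the convexity of $z^m$ for even $m$ (compare \cite{BR}).

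Continue to choose consecutive $\ell$-tracks even if the chain has died. Let $\zeta$ be the track obtained by concatenating all $m$ of them and removing backtracking. If the chain survives, then $(\zeta,\xi'_0)$ is closed. Indeed, $\xi_0'/\zeta$ is the final state, and $\zeta/\xi'_0$ is the reduced concatenation of $m$ tracks of length $a$, so it is a track by (T3).

In the tree of (T1), $\zeta$ is the result of $m$ jumps from the root, each to a uniform vertex at distance $a$. Given $\xi_0'$ and the length $|\zeta|$, it is therefore uniformly distributed, and $|\zeta|$ is independent of $\xi'_0$. Hence
\[\sum_s\Pr(|\zeta|=s)\,\rho(s,t)\ge\rho(a,t)^m.\]

Let $c_i$ be the number of edges of the $i$th jump that point toward the root, so that $|\zeta|=ma-2\sum c_i$. Given the earlier jumps, $c_i\ge j$ has probability at most $2^{-j}$. The conditional expectation of $2^{c_i/2}$ is thus at most $\sum_{j\ge0}2^{-j/2}<4$. By Markov's inequality,
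\[\Pr(|\zeta|<ma/2)\le4^m2^{-ma/8}\le\tfrac12\rho(a,t)^m.\]
The terms with $s\ge ma/2$ therefore contribute at least $\frac12\rho(a,t)^m$, and the lemma follows.
\end{proof}

\subsection{The lower bound for two primes}\label{S2-rigid}

We now show that only a few isogenies between two given vertices can carry many tracks to tracks.

\begin{lemma}\label{rigidity}
Let $s,t\ge2$ be even and let $0<\kappa\le\rho(s,t)/2$. Put
\[J=\lceil(\ell+1)\log(2/\kappa)\rceil,\qquad W=\bigl(e(\ell+1)s/J\bigr)^J,\qquad u=\lfloor s/4\rfloor.\]
If $J\le s$, $\ell^{-u}\le\kappa/8$ and $\ell^s>2\ell'^{\,2t}$, then
\[d\ge\frac{\kappa^4\ell'^{\,t}}{64\,\ell^8W^3}.\]
\end{lemma}

\begin{proof}
At least a proportion $\kappa$ of the $\ell'$-tracks of length $t$ form a closed corner with at least a proportion $\kappa$ of the $\ell$-tracks of length $s$ from their origin. For some $x,y\in P$, at least $\kappa\ell'^{\,t}/d$ of these $\ell'$-tracks go from $x$ to $y$. Represent each by an isogeny $g:E_x\to E_y$. There are at most $\ell^8$ possible restrictions to $E_x[\ell^2]$. We thus find a set $\cG$ of isogenies of degree $\ell'^{\,2t}$, with distinct kernels, such that
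\begin{itemize}
\item $|\cG|\ge\kappa\ell'^{\,t}/(d\ell^8)$;
\item all elements of $\cG$ agree on $E_x[\ell^2]$;
\item each $g\in\cG$ maps at least a proportion $\kappa$ of the $\ell$-tracks of length $s$ from $x$ to tracks from $y$.
\end{itemize}
It suffices to prove that $|\cG|\le64W^3/\kappa^3$.

From now on all tracks are $\ell$-tracks. A {\it child} of a track is a track that extends it and has length one greater. Let $g\in\cG$, and let $\eta$ be a track from $x$ such that $g\eta$ is a track. Call $\eta$ {\it regular} for $g$ if $g$ maps every child of $\eta$ to a track, and {\it singular} for $g$ otherwise. In the regular case, $g$ is a bijection from the children of $\eta$ to those of $g\eta$.

\smallskip
(i.) {\it If $\eta$ is regular for both $g,g'\in\cG$ and $g\eta=g'\eta$, then $g$ and $g'$ agree on each child of $\eta$.}

Let $\eta$ have length $j$. For $j=0$ the children lie in $E_x[\ell^2]$ and the claim is clear, so assume $j\ge1$. Identify cyclic subgroups of order $\ell^i$ with lines modulo $\ell^i$ in the $\ell$-adic Tate module of $E_x$. Choose a basis $e_1,e_2$ such that $\eta$ is the line of $e_1$ modulo $\ell^{2j}$. The $\ell^{2j+2}$-paths extending $\eta$ are the lines of
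\[e_1+\ell^{2j}ze_2,\qquad z\in\Z/\ell^2\Z.\]
By (T2), the children of $\eta$ correspond to a set $\Sigma\subseteq\Z/\ell^2\Z$ with exactly one element in each residue class modulo $\ell$.

The automorphism $\gamma=g^{-1}g'$ of the Tate module is congruent to $1$ modulo $\ell^2$ and fixes $\eta$. Write $\gamma e_1=\alpha e_1+\ell^{2j}\beta e_2$ and $\gamma e_2=\alpha'e_1+\beta'e_2$, with $\beta\in\Z_\ell$. Then $\gamma$ acts on the coordinate $z$ by
\[z\mapsto\frac{\beta+\beta'z}{\alpha+\ell^{2j}\alpha'z}\equiv z+\beta\pmod{\ell^2}.\]
By regularity, $\Sigma+\beta=\Sigma$. Every nonzero subgroup of $\Z/\ell^2\Z$ contains $\ell$, whereas $\Sigma+\ell\ne\Sigma$. So $\beta\equiv0\pmod{\ell^2}$, which proves (i.).

\smallskip
Let $S_g$ be the set of tracks $\xi$ of length $s$ from $x$ such that $g\xi$ is a track and fewer than $J$ proper initial segments of $\xi$ are singular for $g$.

\smallskip
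(ii.) {\it We have $|S_g|\ge\frac\kappa2\nu_\ell(s)$.}

Reveal a uniform track $\xi$ one step at a time. At a singular initial segment, the next step has probability at least $1/(\ell+1)$ of preventing $g\xi$ from being a track. So the probability that $g\xi$ is a track and that $\xi$ has at least $J$ singular proper initial segments is at most $e^{-J/(\ell+1)}\le\kappa/2$.

\smallskip
(iii.) {\it For fixed $\xi$, the track $g\xi$ takes at most $W$ values as $g$ ranges over the elements of $\cG$ with $\xi\in S_g$.}

Number the children of each track from $y$, and let $\xi_j$ be the initial segment of $\xi$ of length $j$. Attach to $g$ the set of pairs $(j,i)$ such that $j<s$, the segment $\xi_j$ is singular for $g$, and $g\xi_{j+1}$ is the $i$th child of $g\xi_j$. If $g$ and $g'$ give the same set, then $g\xi_j=g'\xi_j$ for all $j$, by induction and (i.). The number of possible sets is at most $\sum_{i\le J}\binom{(\ell+1)s}{i}\le W$.

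\smallskip
Call a triple of tracks of length $s$ from $x$ {\it separated} if their initial segments of length $u$ are pairwise distinct.

\smallskip
(iv.) {\it If $g,g'\in\cG$ agree on the members of a separated triple, then $g=g'$.}

The endomorphism $\phi=\widehat gg'$ has degree $\ell'^{\,4t}$ and fixes three lines modulo $\ell^{2s}$. Represent them by primitive vectors $v_1,v_2,v_3$ of the Tate module. The determinants $\det(v_i,v_j)$ with $i\ne j$ have valuation less than $2u$. The binary quadratic form $Q(v)=\det(v,\phi v)$ satisfies $Q(v_i)\equiv0\pmod{\ell^{2s}}$. By Lagrange interpolation,
\[Q(v)=\sum_{i=1}^3Q(v_i)\prod_{j\ne i}\frac{\det(v,v_j)}{\det(v_i,v_j)}.\]
So the coefficients of $Q$ are divisible by $\ell^{2s-4u}$, and hence by $\ell^s$. The discriminant of $Q$ is the integer $(\tr\phi)^2-4\deg\phi$. It is divisible by $\ell^{2s}$ and has absolute value at most $4\ell'^{\,4t}<\ell^{2s}$, so it is zero. Thus $\phi=\pm\ell'^{\,2t}$ and $g'=\pm g$. Since elements of $\cG$ have distinct kernels, $g'=g$.

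\smallskip
A given initial segment of length $u$ is shared by at most a proportion $\ell^{-u}\le\kappa/8$ of the tracks of length $s$. By (ii.), each $S_g$ therefore contains at least $(\kappa/4)^3\nu_\ell(s)^3$ ordered separated triples. By (iii.) and (iv.), each separated triple lies in $S_g$ for at most $W^3$ elements $g$. Hence $|\cG|(\kappa/4)^3\le W^3$.
\end{proof}

\begin{remark}
Claim (i.) uses the fact that $\Z/\ell^2\Z$ is cyclic. It has no counterpart for $\F_\ell[t]/(t^2)$, which is the relevant ring in the function field examples of \cite{KK}.
\end{remark}

\begin{proposition}\label{twoprimes}
If $P$ is strongly polar for $\ell$ and $\ell'$, then $d\ge n\cL(n)^{-C}$, where $C$ depends only on $\ell$ and $\ell'$.
\end{proposition}

\begin{proof}
Implied constants depend only on $\ell$ and $\ell'$. Let $b=\lceil6\log_2\ell'\rceil$, and let $\epsilon\in(0,1/16)$ be a small constant, chosen below in terms of $\ell$ and $\ell'$. By enlarging $C$ we may assume that $\mu$ is sufficiently small in terms of $\ell,\ell',\epsilon$.

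Let $a$ be the largest even integer such that $(\ell\ell')^{ka}\le1/\mu$ for $k=\lceil5\log_2a\rceil$. Then $a$ is large, and
\begin{equation}\label{asize}
a\gg\frac{\log(1/\mu)}{\log\log(1/\mu)}.
\end{equation}
Since $2^{k/2}\ge a^{5/2}\ge(2ka+2)^2$, Lemma \ref{squares} gives $\rho(a,a)\ge1/2$.

Let $m$ be the largest even integer at most $\epsilon a$, and put $L=ma$. Lemma \ref{gluing}, applied in the $\ell'$-direction with $m$ jumps, gives an even $t\in[L/2,L]$ with
\[\rho(a,t)\ge2^{-m-1}\ge2^{3-a/8}.\]
Applied in the $\ell$-direction with $bm$ jumps, it then gives an even $s\in[bL/2,bL]$ with
\[\rho(s,t)\ge2^{-bm(m+1)-1}\ge2\cdot2^{-2bm^2}\ge2\kappa,\qquad\text{where }\kappa=2^{-2b\epsilon L}.\]

We check the hypotheses of Lemma \ref{rigidity}. We have $J\asymp\epsilon L$, so $J\le s$ for small $\epsilon$. Next, $\ell^{-u}\le2^{1-bL/8}\le\kappa/8$, because $\epsilon<1/16$ and $L$ is large. Finally $\ell^s\ge2^{bL/2}\ge\ell'^{\,3L}>2\ell'^{\,2t}$. As $\log W\ll\epsilon\log(1/\epsilon)L$, the lemma yields
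\[\log_2d\ge L/2-O(\epsilon\log(1/\epsilon)L)-O(1).\]
We fix $\epsilon$ so small that the right side is at least $L/4$ for large $L$. Then $\log n\ge\log d\gg a^2$. Together with \eqref{asize} and $1/\mu\le n$, this gives $\log(1/\mu)\ll\sqrt{\log n}\,\log\log n$.
\end{proof}

\subsection{The lower bound for one prime}\label{S2-one}

For $x,y\in X$, let $\Hom(x,y)$ be the group of homomorphisms $\phi:E_x\to E_y$ with $\phi(C_x)\subseteq C_y$. The lattice $\Hom(E_x,E_y)$ has rank $4$ and covolume $p/4$ for the Euclidean norm $\sqrt{\deg}$ (see \cite[Chapter 42]{Voi}). It surjects onto $\Hom(E_x[M],E_y[M])$, so $\Hom(x,y)$ has index $M$ in it and covolume $pM/4$. The quadratic form $\deg$ is primitive on $\Hom(x,y)$: by connectedness, it represents a power of every prime $q\nmid pM$.

The following is an instance of the determinant method of Bombieri--Pila \cite{BP} and Heath-Brown \cite{HB}.

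\begin{lemma}\label{determinant}
For every $\eps>0$ there are $h\ge1$ and $c>0$, depending only on $\eps$, with the following property. If $x,y\in X$ and $Y$ is a positive integer with $Y\le c(pM)^{2/3-\eps}$, then some nonzero homogeneous polynomial of degree $h$ on $\Hom(x,y)\otimes\Q$ vanishes at every element of $\Hom(x,y)$ of degree $Y$.
\end{lemma}

\begin{proof}
Choose a basis of $\Hom(x,y)$. Let $R_h$ be the group of integral homogeneous polynomials of degree $h$ in the four coordinates. Its rank is $r=r_h=\binom{h+3}{3}$. Let $Q\in R_2$ be the degree form. By Gauss's lemma, each term of the chain
\[R_h\supseteq QR_{h-2}\supseteq Q^2R_{h-4}\supseteq\cdots\]
is a direct summand of $R_h$. So $R_h$ has a basis adapted to this chain.

Suppose that no nonzero element of $R_h$ vanishes at all isogenies of degree $Y$. Then there are $r$ such isogenies at which the matrix of values of our basis has a nonzero determinant $\Delta$. This integer is divisible by $Y^w$, where
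\[w=\sum_{1\le j\le h/2}r_{h-2j}=\Bigl(\frac18+o(1)\Bigr)hr\qquad(h\to\infty).\]

Up to sign, $\Delta$ is also the determinant for the basis of monomials. Passing to monomials in orthonormal coordinates multiplies $|\Delta|$ by $(pM/4)^{hr/4}$, since $\det\mathrm{Sym}^hg=(\det g)^{hr/4}$ for a $4\times4$ matrix $g$. The entries of the new matrix have absolute value at most $Y^{h/2}$. Therefore
\[Y^w(pM/4)^{hr/4}\le r!\,Y^{hr/2}.\]
This says that $pM\ll_hY^{2-4w/(hr)}$, and the exponent tends to $3/2$. Choosing $h$ large and then $c$ small gives a contradiction.
\end{proof}

We use these polynomials to cut every walk of moderate length in $H_\ell$ into boundedly many pieces, each lying in a subgraph that is almost a forest.

\begin{proposition}\label{oneprime}
If $P$ is strongly polar for $\ell$, then $d\gg_{\ell,\eps}(pM)^{1/3-\eps}$ for every $\eps>0$.
\end{proposition}

\begin{proof}
We may assume that $\eps<1/3$ and that $pM$ is large. Take $h$ and $c$ from Lemma \ref{determinant}, put $r=\binom{h+3}3$, and let $m\ge1$ be the largest integer with $\ell^{2m}\le c(pM)^{2/3-\eps}$. Write $H=H_\ell$, and use the same letter for a vertex of $H$ and the underlying element of $P$. Fix a vertex $x$ of $H$. A walk of length $j$ from $x$ to $y$ gives an element of $\Hom(x,y)$ of degree $\ell^{2j}$, up to sign.

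For $\mathrm{dist}_H(x,y)\le j\le m$, let $I_j(y)$ be the space of homogeneous polynomials of degree $h$ on $\Hom(x,y)\otimes\Q$ that vanish on all walks of length at most $j$ from $x$ to $y$. Each of these isogenies has an integer multiple of degree $\ell^{2m}$, so $I_j(y)\ne0$ by Lemma \ref{determinant}. The spaces $I_j(y)$ decrease as $j$ grows. An edge from $y$ to $y'$ with isogeny $\beta$ induces an isomorphism $\beta^*$ between spaces of polynomials, by $(\beta^*\Phi)(\phi)=\Phi(\beta\phi)$. For $j<m$ we have
\begin{equation}\label{transport}
\beta^*I_{j+1}(y')\subseteq I_j(y).
\end{equation}

For $1\le i\le r$, define a subgraph $H^{(i)}$ of $H$ as follows. Its vertices are those $y$ for which some $I_j(y)$ has dimension $i$. That space does not depend on the choice of $j$, and we call it $I^{(i)}(y)$. Its edges are those satisfying $\beta^*I^{(i)}(y')=I^{(i)}(y)$. This condition does not depend on the direction of the edge, because $\widehat\beta\beta$ is a scalar.

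\smallskip
(i.) {\it Each component of $H^{(i)}$ has at most one cycle.}

Otherwise $\pi_1(H^{(i)},y)$ is a nonabelian free group for some $y$. It embeds in $(\End(E_y)\otimes\Q)^\times/\Q^\times$, since a nontrivial nonbacktracking closed walk gives a cyclic isogeny of degree greater than $1$, which is not a scalar. The target is the group of rational points of a form of $\PGL_2$. Proper algebraic subgroups of $\PGL_2$ are virtually solvable, so the image is Zariski dense.

Let $\phi$ come from a shortest walk from $x$ to $y$, so that all of $I^{(i)}(y)$ vanishes at $\phi$. Take $0\ne\Phi\in I^{(i)}(y)$. Every closed walk $\gamma$ at $y$ in $H^{(i)}$ preserves $I^{(i)}(y)$, so $\Phi(\gamma\phi)=0$. By density and homogeneity $\Phi=0$, a contradiction.

\smallskip
(ii.) {\it The matrix counting nonbacktracking walks of length $j$ in $H^{(i)}$ has operator norm at most $2(j+1)\ell^{j/2}$.}

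This is a version of Haagerup's inequality \cite{Haa}. By (i.), we can orient $H^{(i)}$ so that every vertex has at most one outgoing edge. Let $U$ be the adjacency matrix of this oriented graph. Once a nonbacktracking walk has crossed an edge against its orientation, it must do the same at every later edge. So our matrix is bounded entrywise by $\sum_{a=0}^jU^a(U^{\mathsf T})^{j-a}$. The matrix $U^a$ has row sums at most $1$ and column sums at most $2\ell^a$. Hence $\|U^a\|\le(2\ell^a)^{1/2}$, and (ii.) follows.

\smallskip
Let $v(y)$ be the number of nonbacktracking walks $x=y_0,\ldots,y_m=y$ in $H$. Along such a walk, the dimensions $i_j=\dim I_j(y_j)$ form a nonincreasing sequence in $\{1,\ldots,r\}$, by \eqref{transport}. If $i_j=i_{j+1}=i$, then \eqref{transport} is an equality and the corresponding edge lies in $H^{(i)}$. The walk therefore consists of at most $r$ pieces, each inside one $H^{(i)}$, joined by single edges.

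There are at most $(m+2)^r$ possible sequences $(i_j)$. For each of them, apply (ii.) to the pieces, and the bound $\ell+1$ for the norm of the adjacency matrix of $H$ to the joining edges. We obtain
\[\|v\|_2\le\bigl(2(\ell+1)(m+2)^2\bigr)^r\ell^{m/2}.\]
On the other hand, $\ell^m\le\|v\|_1\le\sqrt{2d}\,\|v\|_2$. Hence $d\gg_{\ell,\eps}\ell^m/(m+2)^{4r}$. As $\ell^m\asymp_{\ell,\eps}(pM)^{1/3-\eps/2}$, the proposition follows.
\end{proof}

\subsection{Conclusion of the proofs}\label{S2-end}

Now let $M$ be an arbitrary divisor of $N$. Choose a prime $r\in\{11,23,47,59\}$ different from $p$ and from the one or two Hecke primes under consideration. Put $M'=\mathrm{lcm}(M,r)$. The preceding results apply at level $M'$, and the map $X_0(M')\to X_0(M)$ has degree at most $60$. In particular, $n=(p-1)\psi(M')/12$ lies between $p\psi(M)/24$ and $5p\psi(M)$.

\begin{proof}[Proof of Theorem \ref{ThmPoles}]
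Apply Proposition \ref{reduction} at level $M'$, with $M_0=M$ and with $S=\{\ell,\ell'\}$ in case (a.) or $S=\{\ell\}$ in case (b.). The resulting set $P$ satisfies $|\delta_{N,M}\Pi(V)|\ge d/60$.

If $P$ is linked for some prime in $S$, then $d\gg n$ by Lemma \ref{linked}, which suffices in both cases. Otherwise $P$ is strongly polar for every prime in $S$. Then (a.) follows from Proposition \ref{twoprimes} and the estimate $\cL(n)\le\cL(pM)^{O(1)}$, and (b.) follows from Proposition \ref{oneprime}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmWt1}]
Let $\lambda\in\Lambda$ have level $M$, and let $k$ be an even multiple of the order of $\chi$. Then $\lambda^k$ is a nonzero section of $\underline\omega^k$ on the stack $X_0(M')$. This bundle has degree $k\psi(M')/24$, and each noncuspidal point has degree $1/2$. At each of its noncuspidal zeros, $\lambda^k$ vanishes to order at least $k$. So it has at most $\psi(M')/12\le5\psi(M)$ such zeros.

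Let $V$ be the space in (a.) or (b.), and suppose that it is not holomorphic. Its poles are supersingular zeros of $\lambda$, so
\[|\delta_{N,M}\Pi(V)|\le5\psi(M).\]

In case (a.), Theorem \ref{ThmPoles}.a gives $p\le5\cL(pM)^C$. If $p\ge M$, then $p\le5\cL(p^2)^C$, which bounds $p$ in terms of $C$. If $p<M$, then $p\le5\cL(M^2)^C$. Either way, $p\le\cL(M)^{C'}$ for some $C'=C'(\ell,\ell')$.

In case (b.), Theorem \ref{ThmPoles}.b gives $(pM)^{1/3-\eps'}\ll\psi(M)\ll M^{1+\eps'}$ for every $\eps'>0$. Taking $\eps'$ small gives $p\ll_{\ell,\eps}M^{2+\eps}$.
\end{proof}

\section{Hecke stability and computation}\label{S3}

The space $V'_{\Lambda,\ell,\ell'}(F)$ is computed from $V'_\Lambda(F)$ by repeatedly replacing a subspace $U$ with $\{f\in U:T_qf\in U\}$, alternately for $q=\ell$ and $q=\ell'$, until neither operation changes it. These are the stabilization operations of \cite[Section 3]{Sch}. The second prime therefore requires no new space of modular forms, only enough $q$-expansion coefficients to apply $T_{\ell'}$.

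For fixed $\ell$ and $\ell'$, Theorem \ref{ThmWt1}.a leaves only $M^{o(1)}$ characteristics in which the output needs a separate certificate of holomorphy. Our constants are effective, but we have not optimized them, and we make no claim that they are useful at the levels of existing tables.

Some condition on $p$ is necessary, at least for one operator: Schaeffer records a nonholomorphic output for $(N,p,\ell)=(11,7,5)$. We expect that the condition need not involve the level.

\begin{conjecture}
For every prime $\ell$ there is $c_\ell>0$ such that, under the hypotheses of Theorem \ref{ThmPoles}.b, we have $|\delta_{N,M}\Pi(V)|\ge c_\ell\,p\,\psi(M)$.
\end{conjecture}

This would imply that $V'_{\Lambda,\ell}(F)$ is holomorphic for all $p>5/c_\ell$. We have not proved it, even for two operators, where Theorem \ref{ThmPoles}.a falls short by the factor $\cL(pM)^C$. The dependence on the level enters in Lemma \ref{rigidity}, which needs tracks long enough that many of them share both endpoints.

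\end{document}
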